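\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage{cite}

\begin{document}
\mainmatter
\title{Implementing the Nucleolus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The core and the Shapley value of a coalitional game are known to arise as equilibrium outcomes of bargaining procedures. For the nucleolus, such procedures have been found only for three players and for special classes of games. We give one that works for every $n$-player transferable utility game that has an imputation. It is a game of perfect information with at most $6(n-1)$ moves, its rules do not refer to the characteristic function, and all its subgame perfect equilibria pay the nucleolus. The players exchange $O(n^2)$ numbers, whereas the general-purpose constructions of implementation theory ask for the worths of all $2^n-1$ coalitions. The mechanism is a tournament of bilateral buyouts, in which disputes over prices are decided by a test derived from the disagreement dominance relation of Goel and Krishnaswamy.
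\end{abstract}

\section{Introduction}
Joint ventures raise the question of how to share what they earn. Firms that pool patents, carriers that connect their networks, and towns that build a common water system must all agree on a division, knowing what each subgroup could have earned alone. The standard model of such a situation is a coalitional game with transferable utility.

Cooperative game theory first asks which division should be chosen. Its two principal single-valued answers are the Shapley value and the nucleolus. The nucleolus, due to Schmeidler \cite{schmeidler}, makes the most dissatisfied coalition as content as possible, then does the same for the next most dissatisfied one, and so on. It lies in the core whenever the core is non-empty, and it accounts for the division of a bankrupt estate prescribed in the Talmud \cite{aumann}.

A second question goes back to Nash \cite{nash}: is there a bargaining procedure under which self-interested players reach the chosen division? The resulting literature, known as the Nash program, is surveyed by Serrano \cite{serrano05}. It has produced general procedures for the core \cite{perry} and for the Shapley value \cite{gul,hart,pcw}. The bidding mechanism of P\'erez-Castrillo and Wettstein \cite{pcw} is our benchmark. It has finitely many stages, it can be run by a referee who does not know the game, and it yields the Shapley value exactly, in every subgame perfect equilibrium, on all zero-monotonic games.

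Much less is known for the nucleolus. Serrano \cite{serrano93} obtained it for superadditive games with three players, and showed by example that his result does not extend to $n$ players. Other procedures cover bankruptcy and surplus sharing problems \cite{serrano95,dagan}, classes of voting games \cite{shubik,montero}, and nested cost sharing problems \cite{hu}. There are also procedures for the kernel \cite{serrano97,chang}, a set which contains the nucleolus but is in general larger. We know of no bargaining procedure that yields the nucleolus of an arbitrary game.

This paper provides one. Its starting point is a result of Goel and Krishnaswamy \cite{gk} on bargaining without coalitions. They showed that the lexicographic maxmin outcome beats every rival in a comparison that consults only the agents who are not indifferent between the two, and that this comparison can be turned into a game. We carry their idea over from agents to coalitions. The resulting mechanism has three notable features.
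\begin{enumerate}
\item One set of rules serves all games with $n$ players. We need neither superadditivity nor a bound on the worths of coalitions.
\item The referee performs $O(n^2)$ arithmetic operations. She never computes the nucleolus, which is NP-hard even for spanning tree games \cite{faigle}.
\item There are no simultaneous moves, chance moves or discounting. For $n\ge 3$, payments balance both on and off the equilibrium path.
\end{enumerate}

As is usual in this literature, the players have complete information. Following Gul \cite{gul}, we assume that each player's contribution is an asset which can be sold to another player.

\section{An overview of results and techniques}\label{sec:overview}
Our problem is to design a game of offers and counter offers, with short messages and with rules that do not depend on the coalitional game, whose only subgame perfect payoff is the nucleolus. Theorem \ref{thm:main} solves it. The restriction to short messages matters. If the players may be asked to report the entire game, then on a bounded domain the method of Moore and Repullo \cite{moore} implements essentially any solution, and so says nothing about the nucleolus in particular (see Section \ref{sec:comparison}).

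The construction has two layers. The inner layer (Section \ref{sec:inner}) settles a dispute between two players who have posted different lists of prices for the assets. Say that a coalition \emph{backs} the list that gives it more. Suppose that the lists are the nucleolus and another imputation, and evaluate the coalitions at the average of the two. Then, among the coalitions that back either list, the most dissatisfied ones back the nucleolus. A single number therefore separates the two sides. The \emph{Exit-fee mechanism} has one player name such a number, and polices her choice by allowing the players to leave with the assets of a coalition that backs them. The player who posted the nucleolus can always prevail.

The outer layer (Section \ref{sec:outer}) is a binary tree of matches, in each of which one player buys out another. A player who finds an offer too low must justify her counter offer with a full price list, and the nucleolus is the only list that survives every objection. Backward induction then shows that, throughout the tournament, a bundle of assets is worth exactly what the nucleolus assigns to it.

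The appendices contain three complements. No mechanism that is blind to the game implements the nucleolus in Nash equilibrium, but if the referee may check the worth of one coalition, then each player can secure her nucleolus payoff against arbitrary behavior by the others (Appendix \ref{app:audit}). For integer games of bounded size, our mechanism can be made finite, with polynomially many bits of communication (Appendix \ref{app:finite}). Small changes to it give the prenucleolus and the per capita nucleolus (Appendix \ref{app:other}).

\section{The coalitional bargaining problem: Model and Definitions}\label{sec:model}
The set of players is $N=\{1,\dots,n\}$, where $n\ge2$. A \emph{coalition} is a non-empty subset of $N$. A \emph{game} is a function $v:2^N\to\mathbb{R}$ with $v(\emptyset)=0$. For $x\in\mathbb{R}^N$ we write $x(S)=\sum_{k\in S}x_k$. The set of \emph{imputations} is
\[
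I(v)=\{x\in\mathbb{R}^N:\ x(N)=v(N),\ \ x_k\ge v(\{k\})\ \ \forall k\in N\}.
\]
The nucleolus is defined exactly when $I(v)\neq\emptyset$, and this is our only assumption on $v$.

Player $k$ initially owns asset $k$, and whoever ends up with the assets in $S$ earns $v(S)$ from them. An \emph{outcome} consists of pairwise disjoint, possibly empty, bundles $S_1,\dots,S_n\subseteq N$ and transfers $t_1,\dots,t_n$ with $\sum_k t_k\le0$. It gives player $k$ the payoff
\[
v(S_k)+t_k .
\]
The players are risk neutral and know $v$. The referee does not know $v$, and does not observe what the assets earn.

\paragraph{Two illustrations:}
\begin{enumerate}[(A)]
\item Linear production \cite{owen}: an asset is a stock of raw materials, and $v(S)$ is the largest revenue obtainable from the stocks in $S$.
\item Network flow \cite{kalai}: an asset is a set of links, and $v(S)$ is the value of a maximum flow that uses only the links in $S$.
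\end{enumerate}

\subsection{The nucleolus}
The \emph{excess} of a coalition $S$ at $x\in\mathbb{R}^N$ is $e(S,x)=v(S)-x(S)$. It measures the dissatisfaction of $S$. It is also the profit from buying the assets in $S$ at the prices $x$. Let $\theta(x)$ list the excesses of all coalitions in non-increasing order.

\begin{definition}[Nucleolus]
The nucleolus $\nu=\nu(v)$ is the imputation at which $\theta$ is lexicographically smallest.
\end{definition}
Schmeidler \cite{schmeidler} proved that there is exactly one such imputation.

\begin{example}\label{eg:basic}
Let $n=3$, $v(N)=10$ and $v(\{1,2\})=6$, and let all other coalitions be worth $0$. At every imputation the excesses of $\{3\}$ and $\{1,2\}$ add up to $-4$. So the largest excess of a proper coalition is at least $-2$. Equality holds on the segment from $(2,6,2)$ to $(6,2,2)$, which is called the least core \cite{mps}. The next largest excesses single out $\nu=(4,4,2)$.
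\end{example}

A \emph{mechanism} is an extensive game form of bounded length whose terminal histories are labeled with outcomes. It may depend on $n$ but not on $v$. At each history a player may randomize over finitely many actions, so all expectations below are finite sums. Unless stated otherwise, \emph{equilibrium} means subgame perfect equilibrium.

\begin{definition}[Implementation]
A mechanism implements the nucleolus if, for every game $v$ with $I(v)\ne\emptyset$, it has an equilibrium in pure strategies, and the expected payoff vector of each of its equilibria, pure or not, is $\nu(v)$.
\end{definition}

\subsection{Comparison with earlier approaches}\label{sec:comparison}
Moore and Repullo \cite{moore} showed that, with bounded quasi-linear preferences and large enough fines, essentially every rule can be implemented. In our setting, their method has a player report all $2^n-1$ worths, lets another player challenge the report, and leaves it to the referee to compute the solution. We therefore do not claim bare implementability on bounded domains as new. Our mechanism reduces the communication from exponential to quadratic, removes the computation, and needs no bound on $v$. It does borrow their device of checking a claim through a choice that is not exercised in equilibrium. In a different direction, Potters and Tijs \cite{potters} relate the nucleolus to an auxiliary matrix game, but that game is built from $v$ and is not played by the members of $N$.

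The nucleolus is the lexicographic maxmin point of the vectors $(-e(S,x))_S$, so one might hope to apply the mechanism of Goel and Krishnaswamy \cite{gk} directly. There are three obstacles. Their bids have a coordinate for each agent, and our ``agents'' would be the exponentially many coalitions. Their bids are policed by the agents themselves, who can threaten to take the whole surplus, whereas a coalition makes no moves. Finally, their tree lets players bargain over subgames whose outcomes the referee does not know, whereas our referee needs explicit prices in order to tell which side a coalition is on.

Another natural attempt follows Moulin's auction \cite{moulin}. Each player proposes an imputation together with a fee that a proper coalition must pay if it leaves, and the lowest fee wins. A proposal is safe from departures when its fee is at least its largest excess. Such a test cannot distinguish between points of the least core.

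\begin{example}\label{eg:fail}
In Example \ref{eg:basic}, compare $\nu=(4,4,2)$ with $y=(6,2,2)$. Each is safe precisely when the fee is at least $-2$. The coalitions $\{3\}$ and $\{1,2\}$ prevent $\nu$ from being offered with a lower fee, although they are indifferent between the two proposals.

Now ignore the indifferent coalitions, and use the average prices $(5,3,2)$. The coalitions $\{2\}$ and $\{2,3\}$ prefer $\nu$, and have excesses $-3$ and $-5$. The coalitions $\{1\}$ and $\{1,3\}$ prefer $y$, and have excesses $-5$ and $-7$. At a fee of $-4$, a coalition on the side of $\nu$ strictly wants to leave, and every coalition on the side of $y$ strictly wants to stay.
\end{example}

\section{Defending the nucleolus against one rival}\label{sec:inner}
We begin with a dispute between two price lists. We first show that a separating fee, as in Example \ref{eg:fail}, always exists, and then build a game around it.

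\subsection{Disagreement dominance at the midpoint}
Given two distinct lists $x,y\in\mathbb{R}^N$, a coalition $S$ \emph{backs} $x$ if $x(S)>y(S)$, and backs $y$ if $y(S)>x(S)$. Disagreement dominance \cite{gk} compares how the backers of $x$ fare under $y$ with how the backers of $y$ fare under $x$. We need a local form of the fact that the lexicographic optimum always wins this comparison. For $y\ne\nu$, put
\[
p^*(y)=\max\{e(S,\nu):\ y(S)>\nu(S)\},
\]
where $\max\emptyset=-\infty$. If $y(N)\ge v(N)$, then some singleton backs $y$, so $p^*(y)$ is finite.

\begin{lemma}\label{lem:dominance}
For every imputation $y\neq\nu$, there is a coalition $T$ with $\nu(T)>y(T)$ and $e(T,\nu)\ge p^*(y)$.
\end{lemma}
\begin{proof}
Write $p^*=p^*(y)$, and suppose that every backer $T$ of $\nu$ has $e(T,\nu)<p^*$. Choose $t\in(0,1]$ so small that these strict inequalities also hold at the imputation $x=\nu+t(y-\nu)$. Every backer $S$ of $y$ has $e(S,x)<e(S,\nu)\le p^*$. All other coalitions have the same excess at $x$ as at $\nu$.

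Hence $\theta(x)$ and $\theta(\nu)$ have the same entries above $p^*$, and $\theta(x)$ has strictly fewer entries equal to $p^*$. So $\theta(x)$ is lexicographically smaller than $\theta(\nu)$, a contradiction. \qed
\end{proof}

As a property of the nucleolus, Lemma \ref{lem:dominance} is not new. It is a form of Kohlberg's criterion \cite{kohlberg}, and is close to the description by objections and counter objections in \cite[Chapter 14]{osborne}. What we take from \cite{gk} is its use as a contest between two proposals, in which a bid answers only to those who prefer the other proposal.

Two further points need attention. We need strict inequalities, so that nothing depends on how players break ties. We must also deal with lists that are not imputations, since the referee cannot recognize them. The following prices handle both points. Given two lists with average $m$, and a \emph{fee} $p\in\mathbb{R}$, the \emph{exit price} of a coalition $S$ is
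\begin{equation}\label{eq:price}
K_p(S)=\begin{cases}
m(S)+p, & \mbox{if } 1<|S|<n,\\
m(S)+\min\{p,0\}, & \mbox{if } |S|=1 \mbox{ or } S=N.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:separate}
Let the two lists be $\nu$ and an arbitrary $y\in\mathbb{R}^N$ with $y\neq\nu$.
\begin{enumerate}[(i)]
\item If $p\ge p^*(y)$, then $v(S)<K_p(S)$ for every $S$ that backs $y$.
\item If $y(N)<v(N)$, or if $y(N)=v(N)$ and $p\le p^*(y)$, then $v(T)>K_p(T)$ for some $T$ that backs $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $S$ backs $y$, then $m(S)>\nu(S)$, so $v(S)-m(S)<e(S,\nu)\le p$. If $|S|=1$ or $S=N$, we also have $e(S,\nu)\le0$, because $\nu$ is an imputation. In either case $v(S)<K_p(S)$.

(ii) We distinguish three cases.

\emph{(A) $y(N)<v(N)$.} Then $N$ backs $\nu$, and $v(N)>m(N)\ge K_p(N)$.

\emph{(B) $y_k<\nu_k=v(\{k\})$ for some $k$.} Then $\{k\}$ backs $\nu$, and $v(\{k\})>m_k\ge K_p(\{k\})$.

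\emph{(C) Neither of the above.} Then $y(N)=v(N)$ and $p\le p^*(y)$, and $y'=\nu+t(y-\nu)$ is an imputation for small $t>0$. Each coalition takes the same side between $\nu$ and $y'$ as between $\nu$ and $y$, so $p^*(y')=p^*(y)$. Lemma \ref{lem:dominance}, applied to $y'$, gives a backer $T$ of $\nu$ with $e(T,\nu)\ge p$. As $m(T)<\nu(T)$, we get $v(T)>m(T)+p\ge K_p(T)$. \qed
\end{proof}

\subsection{The Exit-fee mechanism}
Fix a constant $\delta>0$, which may be arbitrarily small. The mechanism has two contestants. Each contestant $k$ holds a bundle of assets, has posted a list $z^k\in\mathbb{R}^N$, and has a standing offer $o_k\in\mathbb{R}$ for her bundle from her opponent. The two lists are distinct, and exit prices are computed from their average. Call the contestants $f$ (first) and $s$ (second), in such a way that
\[
z^f(N)\le z^s(N),
\]
with a tie broken by index.

\medskip
\noindent\textbf{Exit-fee Mechanism}

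\emph{Round 1:} Contestant $f$ either sells her bundle to $s$ for $o_f$, or names a fee $p\in\mathbb{R}$.

\emph{Round 2} (if a fee was named): Contestant $s$ does one of the following.
\begin{enumerate}[(A)]
\item She sells her bundle to $f$ for $o_s$.
\item She \emph{exits} with a coalition $S$ that backs $z^s$. She then gives up her bundle, and receives the assets in $S$ and the amount $o_s-K_p(S)$.
\item She \emph{passes}. This is allowed only if $z^f(N)=z^s(N)$.
\end{enumerate}

\emph{Round 3} (after a pass): Contestant $f$ does one of the following.
\begin{enumerate}[(A)]
\item She sells her bundle to $s$ for $o_f-\delta$.
\item She exits with a coalition $S$ that backs $z^f$. She then gives up her bundle, and receives the assets in $S$ and the amount $o_f-\delta-K_p(S)$.
\end{enumerate}

Thus one contestant names a number and the other decides who must face it, as in the buy-sell clauses used to dissolve partnerships (see \cite{mcafee}).

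For now we study this as a two-player game with the following payoffs, where $c\in\mathbb{R}$ is a constant. Section \ref{sec:outer} shows that the full mechanism generates payoffs of this form.
\begin{itemize}
\item[(P1)] After a sale at price $\pi$, the seller gets $\pi$ and the buyer gets $c-\pi$.
\item[(P2)] After an exit with $S$, the contestant who exits gets $v(S)$ plus the amount she receives. Her opponent $w$ gets at most $o_w-\delta$.
\end{itemize}
In Rounds 2 and 3, exiting with $S$ rather than selling changes the mover's payoff by $v(S)-K_p(S)$. We call the exit \emph{profitable} if this quantity is strictly positive.

\subsection{Analyzing the Exit-fee mechanism}
The main property of the mechanism is that a contestant who has posted the nucleolus does at least as well as if her offer had been accepted.

\begin{theorem}\label{thm:inner}
Suppose that $z^k=\nu$, and let $k'$ be the opponent of $k$. In every equilibrium of the Exit-fee mechanism, the expected payoff of $k$ is at least $c-o_{k'}$.
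\end{theorem}

We first establish some facts that hold whatever the two lists are.

\begin{lemma}\label{lem:general}
The following hold for any two distinct lists and any offers.
\begin{enumerate}[(i)]
\item In every equilibrium, if $f$ names the fee $p$ with positive probability, then $s$ sells with positive probability after $p$.
\item In every equilibrium the two expected payoffs add up to at most $c$. Equality holds only if a sale occurs with probability one.
\item There is a pure equilibrium in which either $f$ sells for $o_f$ or $s$ sells for $o_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a fee $p$ and an equilibrium of the subgame that follows it. Let $q$ be the probability that $s$ sells, and let $u_f(p)$ be the expected payoff of $f$.

Suppose that $s$ passes with positive probability. Then $f$ has no profitable exit. Otherwise she would exit with certainty in Round 3, and passing would give $s$ at most $o_s-\delta$, which is less than selling. So after such a pass $f$ gets exactly $o_f-\delta$. If $s$ exits, then $f$ gets at most $o_f-\delta$ by (P2). Therefore
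\begin{equation}\label{eq:bound}
u_f(p)\le q\,(c-o_s)+(1-q)(o_f-\delta),
\end{equation}
with equality when $q=1$.

(i) If $f$ names $p$ with positive probability, then $u_f(p)\ge o_f$, since she could sell in Round 1. By \eqref{eq:bound}, this forces both $q>0$ and $c-o_s\ge o_f$.

(ii) If $f$ sells in Round 1, the payoffs add up to $c$. Consider a fee $p$ that she names with positive probability. Since $q>0$, selling is optimal for $s$, whose expected payoff is therefore $o_s$. Since $c-o_s>o_f-\delta$, inequality \eqref{eq:bound} gives $u_f(p)\le c-o_s$, and this is strict unless $q=1$.

(iii) The subgame after each fee is a finite game of perfect information, so we can select a pure equilibrium in it. Then $q\in\{0,1\}$ for each fee. A fee with $q=0$ is worse for $f$ than selling at once, and every fee with $q=1$ gives her $c-o_s$. Hence she has an optimal action in Round 1, and it leads to one of the two stated sales. \qed
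\end{proof}

\renewcommand*{\proofname}{Proof of Theorem \ref{thm:inner}}
\begin{proof}
Let $y=z^{k'}$ be the rival list, and let $p^*=p^*(y)$.

\emph{Case (1) $k=f$.} Here $y(N)\ge v(N)$, so $p^*$ is finite. Suppose that $f$ names $p^*$. By Lemma \ref{lem:separate}(i), every exit available to $s$ gives her strictly less than $o_s$. If she is allowed to pass, then $y(N)=v(N)$, and $f$ has a profitable exit by Lemma \ref{lem:separate}(ii). A pass is then followed by an exit, and gives $s$ at most $o_s-\delta$. So $s$ sells with certainty. Naming $p^*$ thus gives $f$ the payoff $c-o_s$, and her equilibrium payoff is at least as large.

\emph{Case (2) $k=s$.} Here $y(N)\le v(N)$. If $f$ sells in Round 1, then $s$ gets $c-o_f$. Consider a fee $p$ that $f$ names with positive probability. By Lemma \ref{lem:general}(i), selling is then optimal for $s$, so she has no profitable exit. Lemma \ref{lem:separate}(ii) now implies that $y(N)=v(N)$ and $p>p^*$. In particular, $s$ is allowed to pass. By Lemma \ref{lem:separate}(i), a pass would be followed by a sale, and would give her $c-o_f+\delta$. Her equilibrium payoff after $p$ is at least as large. \qed
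\end{proof}
\renewcommand*{\proofname}{Proof}

\section{The outer Buyout tournament: a binary tree of bilateral sales}\label{sec:outer}
We now assemble the full mechanism. As in Gul's model \cite{gul}, players meet in pairs, and one buys out the other. The Exit-fee mechanism is what they fall back on if they cannot agree.

\medskip
\noindent\textbf{Buyout Match} between an opener $a$, who holds the bundle $A$, and a responder $b$, who holds the bundle $B$.

\emph{Offer:} Player $a$ offers a price $r\in\mathbb{R}$ for $B$.

\emph{Counter offer:} Player $b$ either sells $B$ for $r$, or posts a list $x\in\mathbb{R}^N$. By posting $x$, she offers the price $x(A)$ for $A$.

\emph{Objection:} If a list was posted, player $a$ either sells $A$ for $x(A)$, or posts a list $y\neq x$. In the latter case the Exit-fee mechanism is played, with
\[
z^a=y,\qquad z^b=x,\qquad o_a=x(A),\qquad o_b=r .
\]

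Notice that a successful objection only restores the opening offer $r$. The objector's list does not set a price. This is what guarantees that best responses exist off the equilibrium path, even though the set of backers of a list varies discontinuously with the list.

\begin{lemma}\label{lem:match}
Suppose that the payoffs in a Buyout match satisfy (P1) and (P2) with $c=\nu(A)+\nu(B)$. Then the match has a pure equilibrium. In every equilibrium it ends in a sale with probability one, and the expected payoffs of $a$ and $b$ are $\nu(A)$ and $\nu(B)$.
\end{lemma}
\begin{proof}
Two bounds hold in every equilibrium of the subgames concerned.
\begin{enumerate}[(1)]
\item \emph{After any offer $r$, player $b$ gets at least $\nu(B)$.} She can post $\nu$. If $a$ sells, then $b$ gets $c-\nu(A)=\nu(B)$. If $a$ objects, then $b$ gets at least $c-o_a=\nu(B)$ by Theorem \ref{thm:inner}.
\item \emph{After any offer $r$ and any list $x\ne\nu$, player $a$ gets at least $c-r$.} She can object with $\nu$, and Theorem \ref{thm:inner} applies.
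\end{enumerate}
It follows that the offer $r=\nu(B)$ gives $a$ at least $\nu(A)$. Indeed, if $b$ sells, then $a$ gets $c-r=\nu(A)$. If $b$ posts $\nu$, then $a$ can sell for $\nu(A)$. If $b$ posts any other list, then (2) applies.

In every equilibrium of the match, therefore, $a$ gets at least $\nu(A)$ and $b$ gets at least $\nu(B)$. A sale before the Exit-fee mechanism gives a total of $c$. So by Lemma \ref{lem:general}(ii) the expected total is at most $c$, with equality only if a sale occurs with probability one. Hence both bounds are equalities, and a sale occurs with probability one.

We construct a pure equilibrium backwards. In each Exit-fee subgame, select the equilibrium of Lemma \ref{lem:general}(iii). At the objection stage, every action then gives $a$ either $x(A)$ or $c-r$, so she has an optimal action. Whichever she takes, the two payoffs add up to $c$. At the counter offer stage, (2) shows that every list $x\neq\nu$ gives $b$ at most $r$. So the better of selling and posting $\nu$ is optimal for her. At the offer stage, (1) shows that every offer gives $a$ at most $\nu(A)$, and we have seen that $r=\nu(B)$ attains this. \qed
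\end{proof}

\subsection{Defining the Buyout tournament}
Fix a binary tree with $n$ leaves, labeled by the players, in which every internal node has two children.
\begin{itemize}
\item At the start every player $k$ is \emph{active}, and holds the bundle $H_k=\{k\}$.
\item The $n-1$ internal nodes are visited in a fixed order, children before parents. At each node, the two active players who come from its children play a Buyout match. The one with the smaller index opens.
\item After a sale, the buyer pays the price, adds the seller's bundle to her own, and advances. The seller becomes inactive. The buyer at the root keeps all the assets.
\item An exit with a coalition $S$ ends the tournament. All active players give up their bundles. The player who exits receives the assets in $S$ and the amount specified in the Exit-fee mechanism, and the other assets stay idle. Each active player $k$ outside the match receives $\max\{x(H_k),y(H_k)\}$, where $x$ and $y$ are the posted lists.
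\item The exit is paid for by the other contestant $w$. If $L$ is the sum of the amounts in the previous item, her transfer is
\[
\min\{-L,\ o_w-\delta\}.
\]
The money left over, which is non-negative, is divided equally among the $n-2$ players outside the match. If $n=2$, it is discarded.
\end{itemize}
Payments made in earlier matches are never reversed.

\subsection{Analyzing the Buyout tournament}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $n\ge2$ and $\delta>0$, the Buyout tournament implements the nucleolus. It has perfect information and no chance moves. Every play has at most $6(n-1)$ moves, in which $O(n^2)$ real numbers and at most one coalition are announced, and its outcome is computed with $O(n^2)$ arithmetic operations. For $n\ge3$ the transfers add up to zero in every play.
\end{theorem}
\begin{proof}
Call a history a \emph{checkpoint} if a match is about to begin, or if the match at the root has just ended in a sale. At a checkpoint, the bundles of the active players partition $N$. A player's \emph{further payoff} is her final payoff minus the net transfers she received before the checkpoint. Those transfers are constant in the subgame that follows, so they do not affect its equilibria. We prove two claims about this subgame, by induction on the number of active players:
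\begin{enumerate}[(A)]
\item In every equilibrium, no exit occurs, each active player $k$ has expected further payoff $\nu(H_k)$, and each inactive player has further payoff $0$.
\item There is a pure equilibrium.
\end{enumerate}
If one player is active, she holds $N$ and earns $v(N)=\nu(N)$, so both claims hold. Otherwise, let the next match be between $a$ and $b$, with bundles $A$ and $B$.

\emph{Part (A):} Fix an equilibrium. Every sale in this match, on or off the equilibrium path, leads to a checkpoint with fewer active players. By induction, from there on the buyer expects $c=\nu(A\cup B)=\nu(A)+\nu(B)$, and the seller gets nothing. So (P1) holds. After an exit, the opponent $w$ has no assets and a transfer of at most $o_w-\delta$, so (P2) holds.

The equilibrium therefore induces an equilibrium of the match in Lemma \ref{lem:match}. The match ends in a sale, and $a$ and $b$ expect $\nu(A)$ and $\nu(B)$. A sale does not affect the bundles or the transfers of the other players, so the rest of claim (A) follows from the induction hypothesis.

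\emph{Part (B):} After each sale in this match, select a pure equilibrium of the remaining subgame. By (A) for those subgames, the payoffs of the match are again as in Lemma \ref{lem:match}. In the match itself, use the pure equilibrium given by that lemma. In the combined profile, no player gains by changing her action at a single history. Since the game has bounded length, the profile is subgame perfect.

At the initial checkpoint $H_k=\{k\}$ for every $k$, so (A) and (B) say that the nucleolus is implemented.

Finally, a match has at most six moves, which involve two lists, an offer and a fee. A coalition is named only at an exit, and an exit ends the play. Each match, including the settlement of an exit, takes $O(n)$ arithmetic operations. Sales are balanced, and so are exits when $n\ge3$. \qed
\end{proof}

In the equilibrium constructed in Lemma \ref{lem:match}, selling is optimal after the offer $\nu(B)$. The tournament thus has an equilibrium in which every opening offer is accepted, and no list is ever posted.

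\section{Discussion}
We have given a bargaining procedure for the nucleolus of an arbitrary game. Disagreement dominance reduces a lexicographic comparison of exponentially many excesses to the choice of one fee, and a single option to exit is enough to police that choice.

The procedure relies on commitment. The players are bound by the rules once they enter. Off the equilibrium path, an exit may take assets from players outside the match, may leave assets idle, and may cost the other contestant an amount that is not bounded in advance. We do not know whether a procedure with short messages exists when each player may withdraw her own asset at any time. Another question is whether the $O(n^2)$ numbers can be reduced to $O(n)$ without restricting the class of games.

\appendix

\section{Nash equilibria and audits}\label{app:audit}
Subgame perfection cannot be dropped from Theorem \ref{thm:main}. The reason is a failure of Maskin's monotonicity condition \cite{maskin}.

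\begin{proposition}\label{prop:nash}
No mechanism has the property that, for every superadditive game $v$, a Nash equilibrium exists and all Nash equilibria pay $\nu(v)$.
\end{proposition}
\begin{proof}
Let $v(N)=v'(N)=1$. For $S\neq N$, let $v(S)=0$, and let $v'(S)$ be $3/4$ if $1\in S$ and $0$ otherwise. Both games are superadditive, and $\nu_1(v')\ge3/4>1/n=\nu_1(v)$.

Take a Nash equilibrium at $v'$ that pays $\nu(v')$. Its payoffs add up to $1$, so with probability one it gives all the assets to a single player. Replacing $v'$ by $v$ leaves the payoffs of such outcomes unchanged, and raises no payoff at any other outcome. The same profile is therefore a Nash equilibrium at $v$, and it pays $\nu(v')\ne\nu(v)$. \qed
\end{proof}

The obstacle disappears if the referee may learn the worth of one coalition. The idea of narrowing a dispute down to one checkable fact is familiar from refereed games \cite{feige}. The \emph{audited tournament} is the Buyout tournament with three changes.
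\begin{itemize}
\item Before the first match, each player $k$ in turn names a claim $\alpha_k\in\mathbb{R}$.
\item We set $\delta=0$.
\item When a contestant exits with $S$, the referee learns $v(S)$. If $v(S)>K_p(S)$, the opponent is \emph{at fault}, and otherwise the contestant who exits is. All earlier payments are canceled. The player at fault receives all the assets and pays every other player her claim, and the play ends.
\end{itemize}
The payoffs add up to $v(N)$ in every play.

\begin{theorem}
In the audited tournament, each player $k$ has a pure strategy that gives her exactly $\nu_k$, whatever the others do. Consequently, every Nash equilibrium pays $\nu$. These strategies form a Nash equilibrium from which no coalition can raise its total payoff by a joint deviation.
\end{theorem}
\begin{proof}
Player $k$ claims $\nu_k$. As a responder, she posts $\nu$. As an opener, she offers $\nu(B)$ for the responder's bundle $B$, sells if the responder posts $\nu$, and objects with $\nu$ to any other list. So her list is $\nu$ in every Exit-fee mechanism that she enters. Let $y$ be the rival list.

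As $f$, she names $p^*(y)$. After a pass, she exits with a backer $T$ such that $v(T)>K_p(T)$, which exists by Lemma \ref{lem:separate}(ii). As $s$, she exits with such a backer if there is one. If there is none, Lemma \ref{lem:separate}(ii) gives $y(N)=v(N)$ and $p>p^*(y)$, and she passes.

She is never at fault for her own exit. Her opponent can exit only when $p\ge p^*(y)$, and is then at fault by Lemma \ref{lem:separate}(i). So if the play ends in an exit, in any match, she receives $\nu_k$. Otherwise, every bundle $H$ that she buys or sells is traded at the price $\nu(H)$. If she eventually sells $H$, her payoff is $\nu(H)-\nu(H\setminus\{k\})=\nu_k$. If she keeps all the assets, it is $v(N)-\nu(N\setminus\{k\})=\nu_k$.

In a Nash equilibrium each player $k$ thus expects at least $\nu_k$, and equality holds because the total is $\nu(N)$. If the players outside a coalition $S$ use these strategies, the members of $S$ get exactly $\nu(S)$ in total, whatever they do. \qed
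\end{proof}

\section{A finite version for integer games}\label{app:finite}
For a positive integer $V$, let $Q$ be the set of rationals with denominator at most $n!$ and absolute value at most $(n+1)V$.

\begin{corollary}
Restrict all offers, list entries and fees in the Buyout tournament to $Q$. The resulting finite mechanism implements the nucleolus on the integer-valued games with $I(v)\neq\emptyset$ and $|v(S)|\le V$ for all $S$. Every play uses $O(n^2(n\log n+\log V))$ bits.
\end{corollary}
\begin{proof}
The only numerical actions whose availability the proofs require are the offers $\nu(B)$, the list $\nu$, and the fees $p^*(y)$. It is therefore enough to show that $\nu(S)$ and $e(S,\nu)$ belong to $Q$ for every coalition $S$. From $\nu_k\ge-V$ and $\nu(N)\le V$ we get $|\nu(S)|\le nV$, which gives the bounds on absolute values.

For the denominators, consider the following linear equations in $x$, all of which $\nu$ satisfies:
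\begin{align*}
x(N)&=v(N),\\
x_k&=v(\{k\}) &&\mbox{whenever } \nu_k=v(\{k\}),\\
e(S,x)&=e(T,x) &&\mbox{whenever } e(S,\nu)=e(T,\nu).
\end{align*}
Suppose that the homogeneous system has a solution $d\ne0$. Let $\lambda$ be the largest excess at $\nu$ of a coalition with $d(S)\ne0$. All coalitions with excess $\lambda$ have the same value of $d(S)$, and after a change of sign this value is positive. For small $t>0$, the list $y=\nu+td$ is an imputation with $p^*(y)=\lambda$, and every backer of $\nu$ has excess below $\lambda$ at $\nu$. This contradicts Lemma \ref{lem:dominance}.

So $\nu$ is the unique solution of some $n$ of these equations. Their coefficients lie in $\{-1,0,1\}$ and their constant terms are integers. By Cramer's rule, the entries of $\nu$ have a common denominator of at most $n!$. Finally, an element of $Q$ takes $O(n\log n+\log V)$ bits. \qed
\end{proof}

\section{Other nucleoli}\label{app:other}
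The proof of Theorem \ref{thm:main} uses only two facts about $\nu$: the identity $\nu(N)=v(N)$, and Lemma \ref{lem:separate}. Other exit prices therefore give other solutions.

The \emph{prenucleolus} minimizes $\theta$ over all $x$ with $x(N)=v(N)$, and is defined for every game. To implement it, use the second line of \eqref{eq:price} only for $S=N$. Lemmas \ref{lem:dominance} and \ref{lem:separate} hold with ``imputation'' replaced by ``list with total $v(N)$'', and case (B) is omitted from the proof of the latter.

Given weights $\omega(S)>0$, the \emph{weighted nucleolus} is defined with $e(S,x)/\omega(S)$ in place of $e(S,x)$. The weights $\omega(S)=|S|$ give the per capita nucleolus. To implement it, replace $p$ by $\omega(S)p$ on the right-hand side of \eqref{eq:price}, and define $p^*(y)$ using weighted excesses. Lemma \ref{lem:dominance} holds for weighted excesses with the same proof. In the proof of Lemma \ref{lem:separate}, the two inequalities that involve the fee become $e(S,\nu)\le\omega(S)p$ and $e(T,\nu)\ge\omega(T)p$, which are what the new prices require.

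\end{document}
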